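\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\al{\alpha}
\def\de{\delta}
\def\ep{\varepsilon}

\begin{document}

\title{Sharp thresholds and rotational chaos in PT-symmetric dimers with time periodic gain-loss of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kerr dimer with a continuous periodic gain-loss $\ga$ is analysed without smallness or symmetry assumptions. All solutions are shown to be bounded exactly when $\ga$ has zero mean. On each level $r\ne0,1$ of a first integral, the means that admit a bounded solution form a compact interval with zero in its interior. Outside this interval every solution grows exponentially. The main result determines the limit of the interval as $r\to\infty$ by an explicit covering condition on $\ga$. Inside the limit interval, every sign-changing $\ga$ produces rotation modes and chaos on all high levels, with topological entropy at least $\log r-O(1)$. The sign change is necessary for rotation modes on any level. The threshold is computed for harmonic modulation.

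\medskip
\noindent\textbf{Keywords} PT-symmetry $\cdot$ Schr\"odinger dimer $\cdot$ lower and upper solutions $\cdot$ invariant curves $\cdot$ rotation modes $\cdot$ chaos
\end{abstract}

\section{Introduction}

This paper concerns the Kerr dimer
\begin{equation}\label{dimer}
\begin{array}{l}
i\dot u_1=-u_2-|u_1|^2u_1-i\ga(t)u_1,\\
i\dot u_2=-u_1-|u_2|^2u_2+i\ga(t)u_2,
\end{array}
\qquad \ga(t)=\mu+g(t),
\end{equation}
where $\mu\in\R$ and $g$ is continuous, $1$-periodic and of zero mean. The system is Parity-Time (PT) symmetric when $\ga$ is even, but evenness will not be needed. The quantity $r=|\bar u_1u_2-1|$ is conserved, and we call it the \emph{level}. The power $|u_1|^2+|u_2|^2$ is at least $2|r-1|$, so high levels carry high power.

For constant $\ga$ the dimer is integrable \cite{PS} and Hamiltonian \cite{Bar}, and it has exponentially growing solutions whenever $\ga\neq0$ \cite{KPT}. Rapid modulation of $\ga$ was treated by averaging in \cite{Horne}, where it was found to enlarge the PT-unbroken region. Linear dimers with periodic gain-loss were studied in \cite{PLT}. A Melnikov analysis of a differently driven dimer with static gain-loss is given in \cite{RXJ}.

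The closest work is that of Battelli, Dibl\'ik, Fe\v ckan, Pickton, Posp\'i\v sil and Susanto \cite{B}, in whose notation $r=c^2$. They reduced \eqref{dimer} to a pendulum-like equation. For small $\ga$ they obtained periodic, shift-periodic and chaotic solutions from zeros of Melnikov functions. For large $\ga$ they obtained periodic solutions when $\ga$ is odd or anti-periodic, and shift-periodic ones when $\ga$ is odd. They also gave an approximate threshold for the disappearance of bounded solutions, derived for small $\ga$ and small $r$. To our knowledge, neither chaos at arbitrary amplitude nor an exact threshold has been established for \eqref{dimer}. For the ordinary driven pendulum, rotational horseshoes at non-perturbative parameter values were recently verified with computer assistance \cite{CLP}.

Here the amplitude and shape of $\ga$ are arbitrary. We show that each level $r\ne0,1$ has exact thresholds $\mu_-(r)<0<\mu_+(r)$. Let $\Lambda(g)$ be the supremum of those $\mu$ for which the set $\{\ga\ge1\}$ can be covered by finitely many disjoint arcs of $\R/\Z$, each carrying a negative integral of $\ga$. Our main result, Theorem \ref{main}, states that
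\[
\mu_+(r)\to\Lambda(g),\qquad \mu_-(r)\to-\Lambda(-g)\qquad\text{as }r\to\infty .
\]
It also states that between these limits every sign-changing $\ga$ gives, on all high levels, a full shift on a number of symbols proportional to $r$. In particular, every nonzero $\ga$ of zero mean makes \eqref{dimer} chaotic.

Several of our tools come from work on other equations. Boundedness by Moser's theorem follows the approach to the pendulum in \cite{Levi,You}. Intervals of admissible means are classical for periodic solutions of the forced pendulum \cite{Maw}, and are related to invariant curves in \cite{QW}. We use E.~Hopf's integration of the Riccati equation \cite{Hopf}, which was adapted to Newton equations in \cite{BP}. Entropy was obtained from sub- and supersolutions in \cite{Ang}. The mechanism behind $\Lambda$ is capture into resonance \cite{Nei}, and limit profiles of fast solutions were used to prove chaos for an Allen--Cahn equation in \cite{FMT}.

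Section \ref{red} contains the reduction. Section \ref{gen} treats boundedness and the threshold on a fixed level. The main theorem is proved in Section \ref{high} and applied to harmonic gain-loss in Section \ref{appl}.

\section{Model reduction}\label{red}

Put $w=\bar u_1u_2$, $v=|u_2|^2-|u_1|^2$ and $z=(|u_1|^2+|u_2|^2)/2$. Then $z^2=|w|^2+v^2/4$, and \eqref{dimer} gives
\begin{equation}\label{stokes}
\dot w=iv(w-1),\qquad \dot v=4\,\mathrm{Im}\,w+4\ga z,\qquad \dot z=\ga v .
\end{equation}
In particular $|\dot z|\le2|\ga|z$, so solutions are global. As in \cite{PS,B}, we write $w=1+re^{i\psi}$ with $\dot\psi=v$ and obtain
\begin{equation}\label{eq}
\ddot\psi=f(t,\psi,\dot\psi):=4r\sin\psi+4\ga(t)z,\qquad
z=\sqrt{\rho(\psi)^2+\dot\psi^2/4},
\end{equation}
where $\rho(\psi)=|1+re^{i\psi}|$. Since $(w,v)$ takes every value in $\mathbb C\times\R$, each solution of \eqref{eq} comes from a solution of \eqref{dimer}.

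A solution is \emph{bounded} if $z$ is bounded on $\R$. It is of \emph{type} $(n,q)\in\Z\times\N$ if $\psi(t+q)=\psi(t)+2\pi n$. This is a libration if $n=0$ and a rotation mode otherwise. Equation \eqref{eq} has two symmetries:
\begin{itemize}
\item[$(S_1)$] $\psi\mapsto-\psi$, $\ga\mapsto-\ga$;
\item[$(S_2)$] $\psi(t)\mapsto\psi(-t)$, $\ga(t)\mapsto\ga(-t)$.
\end{itemize}

For $r\ne1$ we have $\rho\ge|1-r|>0$, and we define $p$ by $v=2\rho\sinh p$, so that $z=\rho\cosh p$. Then
\begin{equation}\label{ham}
\dot\psi=2\rho\sinh p,\qquad \dot p=2\ga-2\rho'\cosh p .
\end{equation}
This system has the Hamiltonian $H=2\rho(\psi)\cosh p-2\ga(t)\psi$ found in \cite{Bar}. We shall use
\begin{equation}\label{id}
|\rho'|=\frac{r|\sin\psi|}{\rho}\le1,\qquad
\frac{d}{dt}\log(\rho\cosh p)=2\ga\tanh p .
\end{equation}
Throughout, $\Ga(t)=\int_0^t\ga$ and $\|\ga\|=\max|\ga|$.

\begin{remark}
The second constant $d$ of \cite{B} equals $-2(1+r)^2$ along solutions of \eqref{dimer}. The hypothesis $d<-8c^2$ used there therefore means $r\ne1$.
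\end{remark}

\section{General results on bounded solutions}\label{gen}

We begin with a nonzero mean.

\begin{lemma}\label{growth}
Let $\mu\ne0$ and $K=e^{2\|\ga\|}(2+2\|\ga\|/|\mu|)^{1/2}$. Every bounded solution satisfies $z<K(1+r)$. Every solution is either bounded on $[0,\infty)$ or satisfies
\begin{equation}\label{exp}
\lim_{t\to\infty}z(t)\,e^{-2\,\mathrm{sgn}(\mu)\Ga(t)}\in(0,\infty).
\end{equation}
The second case occurs on every level.
\end{lemma}

\begin{proof}
Suppose $z(t_0)\ge K(1+r)$. For $|t-t_0|\le1$ we have $z\ge Ke^{-2\|\ga\|}(1+r)>\rho$, so $v$ has a constant sign $\sigma$. By \eqref{stokes},
\begin{equation}\label{err}
\Big|\frac{\dot z}{z}-2\sigma\ga\Big|\le\frac{2\|\ga\|(1+r)^2}{z^2}\le|\mu| .
\end{equation}
If $\sigma\mu>0$, then $z(t_0+1)\ge e^{|\mu|}z(t_0)$. By iteration $z$ grows exponentially, the middle term of \eqref{err} is integrable, and \eqref{exp} follows. Such initial data exist on every level. If $\sigma\mu<0$, then $z(t_0-j)\ge e^{j|\mu|}z(t_0)$ for all $j\in\N$. In both cases the solution is unbounded.

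Finally, let $z(t_k)\to\infty$ with $t_k\to\infty$. If $\sigma\mu<0$ held at infinitely many $t_k$, then $z$ would be unbounded on $[0,1]$. Hence \eqref{exp} holds.
\end{proof}

Now let $\mu=0$ and $r\ne1$. In the variables $(\psi,p-2\Ga)$, system \eqref{ham} has a time periodic Hamiltonian which is single valued on the cylinder. The period map is thus exact symplectic, and every essential closed curve meets its image.

Put $R=\sqrt{1+r^2}$. For large $Y$ put $E=Re^Y$, and introduce $\xi$ in the region $v>0$ by
\[
z=R\cosh y,\qquad y=Y+2\Ga(t)+\xi/E .
\]
Then $\dot\psi=2RS\sinh y$ and $\dot y=2\ga S$, where
\[
S=\Big(1-\frac{2r\cos\psi}{R^2\sinh^2y}\Big)^{1/2}=1+O(r/E^2).
\]
Consequently
\begin{equation}\label{near}
\dot\psi=2R\sinh(Y+2\Ga)+e^{2\Ga}\xi+O(e^{-Y}),\qquad \dot\xi=O(e^{-Y}).
\end{equation}
These estimates are uniform in $r$ and hold for complex $\psi,\xi$ with $\mathrm{Im}\,\psi$ and $\xi$ bounded.

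Every large interval of length one contains a $Y$ with $\int_0^12R\sinh(Y+2\Ga)\,dt\in2\pi\Z$. For such $Y$, the period map is holomorphic on $\{|\mathrm{Im}\,\psi|<1,\ |\xi|<1\}$ and $O(e^{-Y})$-close to the fixed twist map
\[
(\psi,\xi)\mapsto\Big(\psi+\xi\int_0^1e^{2\Ga}dt,\ \xi\Big).
\]
Moser's theorem \cite[\S32]{SM} says that a sufficiently small real analytic perturbation of this map with the intersection property has an invariant graph over the $\psi$-circle. The graph is as close as we wish to some circle $\xi=\mathrm{const}$ in $|\xi|<1$ if the perturbation is small enough. By $(S_1)$ there are such curves in $v<0$ as well.

Hence there is $Y_0$, independent of $r$, such that for each $Y\ge Y_0$ two invariant curves bound an annulus $\mathcal A_Y$ with
\begin{equation}\label{ann}
\{z\le R\cosh(Y-2)\}\subset\mathcal A_Y\subset\{z\le R\cosh(Y+2)\}.
\end{equation}
This leads to the following result.

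\begin{theorem}\label{zero}
All solutions of \eqref{dimer} are bounded if and only if $\mu=0$. In that case there is $C=C(\ga)$ such that every solution satisfies
\[
1+z(t)\le C\,(1+z(s))\qquad\text{for all }t,s\in\R,
\]
and every level $r\ne1$ carries solutions of every type $(n,q)$.
\end{theorem}

\begin{proof}
Necessity is contained in Lemma \ref{growth}. Let $\mu=0$ and $r\ne1$. By \eqref{ann}, $z(j)\le e^4\max\{z(k),R\cosh Y_0\}$ for all $j,k\in\Z$. Also $R\le1+r\le2+z(k)$. Together with $|\dot z|\le2\|\ga\|z$, this gives the estimate. It extends to $r=1$ by continuous dependence, because $C$ does not depend on $r$.

On the two boundary curves of $\mathcal A_Y$, the advance of $\psi$ per period tends to $+\infty$ and $-\infty$, respectively, as $Y\to\infty$. The Poincar\'e--Birkhoff theorem \cite{Bir}, applied to the $q$-th iterate shifted by $-2\pi n$, gives a solution of type $(n,q)$.
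\end{proof}

To pass to $\mu\ne0$ we use lower and upper solutions. A continuous, piecewise $C^2$ function $\al$ is a \emph{lower solution} if $\ddot\al\ge f(t,\al,\dot\al)$ on each piece and $\dot\al(t-)\le\dot\al(t+)$ at each corner. An \emph{upper solution} satisfies the reverse inequalities. The next lemma is classical \cite{DH}, and we include its short proof.

\begin{lemma}\label{lu}
Let $\al\le\beta$ be a lower and an upper solution on $\R$, with $\dot\al$, $\dot\beta$ and $\beta-\al$ bounded. Then there is a bounded solution with $\al\le\psi\le\beta$. If $\al$ and $\beta$ are of type $(n,q)$, then $\psi$ can be chosen of that type.
\end{lemma}

\begin{proof}
Let $T(t,\psi)$ be the truncation of $\psi$ to $[\al(t),\beta(t)]$. Let $\chi$ be the truncation to $[-L,L]$, where $L$ exceeds $|\dot\al|$ and $|\dot\beta|$. By Schauder's theorem,
\[
\ddot\psi=f\big(t,T(t,\psi),\chi(\dot\psi)\big)+\psi-T(t,\psi)
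\]
has a solution on $[-k,k]$ with $\psi(\pm k)=\al(\pm k)$. In the periodic case it has one of type $(n,q)$.

At a positive maximum $t_0$ of $\al-\psi$, the corner condition forces $\dot\al(t_0\pm)=\dot\psi(t_0)$. Then $(\ddot\al-\ddot\psi)(t_0+)\ge(\al-\psi)(t_0)>0$, which is impossible. So $\al\le\psi$, and likewise $\psi\le\beta$.

On each unit interval, the mean value theorem bounds $\dot\psi$ at one point. Since $|\ddot\psi|\le\mathrm{const}\,(1+|\dot\psi|)$, Gronwall's inequality bounds $\dot\psi$ independently of $L$ and $k$. We take $L$ above this bound and let $k\to\infty$ along a subsequence.
\end{proof}

We shall repeatedly use the following \emph{gluing rule}. If two lower solutions cross transversally, then passing from the smaller slope to the larger one gives a lower solution. Such crossings survive $C^1$-small perturbations. The next lemma provides crossings of this kind.

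\begin{lemma}\label{conj}
Let $\mu=0$ and $r\ne0,1$. Along some solution, the variational equation of \eqref{eq} has a nontrivial solution with two zeros.
\end{lemma}

\begin{proof}
Suppose not. We use Hopf's construction \cite{Hopf}. For a phase point $x$ at time $t$, let $\omega_s(t,x)$ be the slope $\de p/\de\psi$ of the variation along its orbit for which $\de\psi(s)=0$. It is finite for $t\ne s$, and along the orbit it solves
\begin{equation}\label{ric}
\dot\omega=-H_{\psi\psi}-2H_{\psi p}\omega-H_{pp}\omega^2\le-Q,\qquad
Q:=H_{\psi\psi}-\frac{H_{\psi p}^2}{H_{pp}} .
\end{equation}
Solutions of \eqref{ric} do not cross. So for $s\le t-1$ the value $\omega_s(t,x)$ is monotone in $s$ and lies between $\omega_{t+1}(t,x)$ and $\omega_{t-1}(t,x)$. Its limit $\omega$ as $s\to-\infty$ is measurable, locally bounded and $1$-periodic in $t$, and it solves \eqref{ric} along all orbits.

Let $\mathcal A_Y(t)$ be the image of $\mathcal A_Y$ at time $t$. The flow preserves area and $\mathcal A_Y(1)=\mathcal A_Y$, so integration of \eqref{ric} gives
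\begin{equation}\label{neg}
\int_0^1\!\!\iint_{\mathcal A_Y(t)}Q\,d\psi\,dp\,dt\le0 .
\end{equation}
On the other hand, a direct computation yields
\[
Q\,d\psi\,dp=(\log\rho)''\,d\psi\,dv+\frac{2\rho'^2}{\rho\cosh p}\,d\psi\,dp .
\]
Let $Y\to\infty$. By Moser's theorem and \eqref{near}, the oscillation of $\xi$ on each boundary curve of $\mathcal A_Y(t)$ tends to zero, uniformly in $t\in[0,1]$. The same holds for $z$, since $\partial z/\partial\xi=O(1)$, and hence for $v=\pm2z+O(1/z)$.

Thus $\mathcal A_Y(t)$ differs from a band $v_-(t)\le v\le v_+(t)$ by a set of $d\psi\,dv$-measure $o(1)$. The first term integrates to zero over such a band. The integral of the second tends to $2\pi\int_0^{2\pi}\rho'^2\rho^{-1}d\psi>0$. This contradicts \eqref{neg}.
\end{proof}

\begin{theorem}\label{thr}
For every $g$ and every $r\ne0,1$ there are finite numbers $\mu_-(r)<0<\mu_+(r)$ such that the level $r$ carries a bounded solution if and only if $\mu_-(r)\le\mu\le\mu_+(r)$. If $\mu_-(r)<\mu<\mu_+(r)$, it carries a solution of some type $(n,q)$. If $\mu$ lies outside the closed interval, all solutions on the level satisfy \eqref{exp}.
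\end{theorem}

\begin{proof}
Let $B$ be the set of $\mu$ that admit a bounded solution. It contains $0$, and it is closed by the a priori bound of Lemma \ref{growth}. If $\min\ga>1$, then $\ddot\psi\ge4(\ga-1)z\ge4(\min\ga-1)|1-r|$ by \eqref{id}, so no solution is bounded. With $(S_1)$, this shows that $B$ is compact.

The integer translates of a solution bounded on $[0,\infty)$ accumulate on a bounded solution. Hence Lemma \ref{growth} gives \eqref{exp} for all solutions when $\mu\notin B$.

Let $0\le\mu'<\mu\in B$, and let $\psi$ be bounded for $\mu$. It is a lower solution for $\mu'$, with a margin of at least $4(\mu-\mu')|1-r|$. There are integers $j<k$ at which the values of $(\psi\bmod2\pi,\dot\psi)$ are arbitrarily close. A $C^2$-small change on $[k-1,k]$ therefore gives a lower solution for $\mu'$ of some type $(n,q)$. A solution of this type for mean zero exists by Theorem \ref{zero}, and it is an upper solution for $\mu'$. We order the two by adding a multiple of $2\pi$ and apply Lemma \ref{lu}. The case $\mu<0$ is symmetric, so $B$ is an interval, and its interior points admit solutions of some type $(n,q)$.

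It remains to show that $0$ is an interior point. For $\mu=0$, take a solution $\psi_0$ and a variation $J$ from Lemma \ref{conj}. We may assume that $J>0$ between consecutive zeros $s_1<s_2$ in an interval $(0,T)$. Perturbing the initial data in the directions $\pm(J,\dot J)$ gives solutions $\psi_\pm$ which cross $\psi_0$ transversally near $s_1$ and $s_2$. Here $\psi_+$ crosses first upwards and then downwards, and $\psi_-$ does the opposite.

By Poincar\'e recurrence in $\mathcal A_Y$, there are a solution $\varphi$ and integers $n$ and $q>T$ such that both $\varphi$ and $\varphi(\cdot+q)-2\pi n$ are arbitrarily $C^1$-close to $\psi_0$ on $[0,T]$. Let $\psi_+$ cross $\varphi(\cdot+q)-2\pi n$ at $\sigma_1$ near $s_1$, and cross $\varphi$ at $\sigma_2$ near $s_2$. Follow $\psi_+$ on $[\sigma_1,\sigma_2]$ and $\varphi$ on $[\sigma_2,\sigma_1+q]$, and extend with type $(n,q)$. By the gluing rule this is a lower solution. In the same way $\psi_-$ gives an upper solution of type $(n,q)$.

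The crossings persist when $\varphi$ and $\psi_\pm$ are replaced by the solutions with the same initial data for small $|\mu|$. After a translation by a multiple of $2\pi$, Lemma \ref{lu} shows that these $\mu$ belong to $B$.
\end{proof}

\section{Forced rotations and chaos on high levels}\label{high}

By an \emph{arc} we mean a proper connected subset of $\R/\Z$. We introduce the condition
\begin{itemize}
\item[$(C)$] the set $\{\ga\ge1\}$ is covered by finitely many (possibly no) pairwise disjoint open arcs, on each of which $\ga$ has a negative integral.
\end{itemize}
This condition is stable under small changes of $\mu$, and it is preserved when $\mu$ decreases. So it holds precisely for $\mu<\Lambda(g)$, where
\begin{equation}\label{Lambda}
\Lambda(g)=\sup_{\mathcal I}\ \min\Big\{1-\max_{t\notin\bigcup\mathcal I}g(t),\ \ \min_{I\in\mathcal I}\frac{-1}{|I|}\int_Ig\Big\}
\end{equation}
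and $\mathcal I$ runs over the finite families of disjoint open arcs.

\begin{remark}\label{range}
We have $\Lambda(0)=1$, and $0<\Lambda(g)<1$ for $g\not\equiv0$. For positivity, take as the only arc the complement of a closed interval on which $0<g<1$. For the upper bound, let $U$ be the complement of the arcs in $(C)$. Then $\mu\le\int_U\ga<|U|$ and $g<1-\mu$ on $U$. If $\mu$ could approach $1$, we would get $g\le0$, that is, $g\equiv0$.
\end{remark}

We first identify the limit dynamics as $r\to\infty$.

\begin{lemma}\label{limit}
Let $(\psi_k,p_k)$ solve \eqref{ham} on an interval, with $r=r_k\to\infty$ and $p_k$ uniformly bounded. Then a subsequence of $p_k$ converges locally uniformly to a Lipschitz function $p$ such that, almost everywhere,
\begin{equation}\label{L}
|\dot p-2\ga|\le2\cosh p,\qquad (\dot p-2\ga)\tanh p=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ham} and \eqref{id}, each $p_k$ satisfies the first relation. This gives compactness, and the integrated form of the relation passes to the limit. Since $\rho/r\to1$ uniformly, the integrated form of the identity in \eqref{id} gives $\frac{d}{dt}\log\cosh p=2\ga\tanh p$. This is the second relation.
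\end{proof}

Thus $p-2\Ga$ is locally constant where $p\ne0$. At almost every zero of $p$ we have $\dot p=0$, and hence $|\ga|\le1$. The drift caused by $\mu$ can therefore be cancelled only by resting at $p=0$ while $|\ga|\le1$.

\begin{lemma}\label{nec}
If $\mu>0$ and there are bounded solutions on levels $r_k\to\infty$, then $\mu\le\Lambda(g)$.
\end{lemma}

\begin{proof}
By Lemma \ref{growth}, $\cosh p_k\le K(r_k+1)/(r_k-1)$. Lemma \ref{limit} gives a bounded solution $p$ of \eqref{L} on $\R$. Relations \eqref{L} are preserved by integer translations, by finite minima and, in integrated form, by locally uniform limits. Hence $\tilde p=\inf_{j\in\Z}p(\cdot+j)$ is a $1$-periodic Lipschitz solution of \eqref{L}.

Let $Z=\{\tilde p=0,\ \ga\le1\}$, a closed subset of $\R/\Z$. The set $\{\tilde p=0,\ \ga>1\}$ is null, so the derivative of $\tilde p$ equals $2\ga$ almost everywhere outside $Z$. As $\mu\ne0$, the set $Z$ is nonempty. The integral of $\ga$ over each complementary arc is zero, since $\tilde p$ vanishes at its ends.

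For $\de>0$, the compact set $\{\ga\ge1+\de\}$ is covered by finitely many of these arcs. So $\ga-\de$ satisfies $(C)$, and we let $\de\to0$.
\end{proof}

For the converse we need a more regular covering. We call $[a,b]$ a \emph{flight} if $0<b-a<1$, if $|\ga(a)|,|\ga(b)|<1$, and if $\Ga(a)=\Ga(b)$ is a regular value of $\Ga$.

\begin{lemma}\label{flights}
Let $0\le\mu<\Lambda(g)$, and let $\ga$ change sign. Then there is a nonempty finite family of flights, pairwise disjoint modulo $1$, outside which $|\ga|<1$.
\end{lemma}

\begin{proof}
By Sard's theorem, almost every value of $\Ga\in C^1(\R)$ is regular.

Let $\mu=0$. Since $\ga$ vanishes where $\Ga$ is maximal, there is a regular value $m$ slightly below $\max\Ga$ such that $|\ga|<1$ on $\{\Ga\ge m\}$. If $[b,a]$ is a component of this set, the single flight $[a,b+1]$ suffices.

Let $\mu>0$. To the arcs in $(C)$ we add finitely many components of $\{\ga<0\}$, at least one, so that $\{\ga\le-1\}$ is also covered. Each component of the union has a negative integral, so it is not the whole circle. We shrink these components slightly to make their closures disjoint, and lift them to $\R$. This gives a periodic family of intervals $(a_j,b_j)$ with $\Ga(b_j)<\Ga(a_j)$, and $|\ga|<1$ on the complement $U$ of their union.

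If $\ga$ vanishes on an interval starting at $a_j$, we slide $a_j$ to the end of that interval. A further small periodic adjustment then makes all the values $\Ga(a_j)$ regular and distinct. Define
\[
b_j^*=\min\{t\in U:\ t\ge b_j,\ \Ga(t)\ge\Ga(a_j)\}.
\]
The point $a_j+1$ belongs to this set. No $b_i$ can be its minimum, because $\Ga(a_i)>\Ga(b_i)$. So $b_j^*$ is approached from the left by points of $U$, and $\Ga(b_j^*)=\Ga(a_j)$. It follows that $b_j^*<a_j+1$, that $b_j^*$ is none of the $a_i$, and that $[a_j,b_j^*]$ is a flight.

If $a_j<a_i<b_j^*$, then $\Ga(a_i)<\Ga(a_j)$, and hence $b_i^*<b_j^*$. These flights are therefore nested or disjoint. The maximal ones form the required family.
\end{proof}

We say that a family $\psi_r$ has the \emph{profile} $X$ on a compact interval if $\psi_r/(2r)\to X$ in $C^1$ as $r\to\infty$. Adding suitable multiples of $2\pi$ to $\psi_r$ changes the profile by any prescribed constant.

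\begin{lemma}\label{arch}
Suppose that on a compact interval $I$ the function $\Ga-m$ has either no zero, or a single zero $\tau$ with $\ga(\tau)\ne0$. Then every primitive of $\sinh(2\Ga-2m)$ is the profile on $I$ of a family of solutions. In the second case, the solutions with $\psi_r(\tau)=\dot\psi_r(\tau)=0$ have the primitive vanishing at $\tau$ as their profile, and for large $r$ the sign of $\dot\psi_r$ is that of $\Ga-m$.
\end{lemma}

\begin{proof}
In the first case we prescribe $p_r=2\Ga-2m$ at one point. In both cases $p_r$ is uniformly bounded on $I$, because $|\dot z|\le2\|\ga\|z$. Since $\dot\psi_r/(2r)=(\rho/r)\sinh p_r$, it suffices to show that every limit $p$ in Lemma \ref{limit} equals $2\Ga-2m$. In the first case this follows at once from \eqref{L}.

In the second case we may assume by $(S_1)$ that $\ga\ge\ga_0>0$ on a fixed neighbourhood of $\tau$. Then $\ddot\psi_r(\tau)>0$. In this neighbourhood, as long as $\psi_r$ increases with $|t-\tau|$, the equation $\dot z=\ga\dot\psi$ gives $z\ge1+r+\ga_0\psi_r$. Since $\rho\le1+r$,
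\[
\dot\psi_r^2=4(z^2-\rho^2)\ge8(1+r)\ga_0\psi_r .
\]
So $\dot\psi_r$ cannot vanish again in the neighbourhood. Integration gives $\psi_r\ge2(1+r)\ga_0(t-\tau)^2$, and therefore
\[
|\sinh p_r|=\frac{|\dot\psi_r|}{2\rho}\ge2\ga_0|t-\tau| .
\]
Thus $\tau$ is an isolated zero of $p$, and \eqref{L} gives $p=2\Ga-2m$ on $I$. The sign statement follows from this estimate near $\tau$ and from the convergence elsewhere.
\end{proof}

For $r>1$ put $\theta=\arccos(-1/r)\in(\pi/2,\pi)$. Then $\rho(\theta)=r\sin\theta$, so
\[
f(t,\pm\theta,0)=4\rho(\theta)(\ga(t)\pm1).
\]
Wherever $|\ga|\le1$, the constants $2\pi n-\theta$ and $2\pi n+\theta$ are thus a lower and an upper solution. The key step is to continue this ordered pair across a flight.

\begin{lemma}\label{trans}
Let $[a,b]$ be a flight. Put $m=\Ga(a)$ and $X(t)=\int_a^t\sinh(2\Ga-2m)$, and let $\de>0$ be small. There is $\ep>0$ such that the following holds for all large $r$ and all integers $n$ with
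\begin{equation}\label{window}
|\pi n/r-X(b)|\le\ep .
\end{equation}
On $[a-\de,b+\de]$ there are a lower and an upper solution $\al\le\beta$, with $(\al,\beta)=(-\theta,\theta)$ near $a-\de$ and $(\al,\beta)=(2\pi n-\theta,2\pi n+\theta)$ near $b+\de$.
\end{lemma}

\begin{proof}
We take $\de$ so small that $I_a=[a-\de,a+\de]$ and $I_b=[b-\de,b+\de]$ are disjoint and $0<|\ga|<1$ on both. Fix a small $\eta>0$.

\emph{Step 1: the end pieces.} We construct a lower solution $\al_a\le0$ on $I_a$, equal to $-\theta$ near $a-\de$, whose profile $F$ on $[a,a+\de]$ satisfies
\begin{equation}\label{F}
F(a)\le0,\qquad \dot F<\dot X\ \text{ on }(a,a+\de],\qquad X(s)-F(s)=\eta
\end{equation}
for some $s\in(a,a+\de)$.

If $\ga(a)>0$, then $\dot X>0$ on $(a,a+\de]$, and we take $\al_a\equiv-\theta$ and $F=0$.

If $\ga(a)<0$, choose $a'\in(a-\de,a)$, and let $\varphi_r$ be the solution with $\varphi_r(a')=\dot\varphi_r(a')=0$. By Lemma \ref{arch}, on $I_a$ it rises from below $-\theta$ to $0$ and then decreases. Its profile is
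\[
F(t)=\int_{a'}^t\sinh\big(2\Ga-2\Ga(a')\big).
\]
Let $\al_a=-\theta$ until $\varphi_r$ first reaches $-\theta$, and $\al_a=\varphi_r$ afterwards. This is a lower solution by the gluing rule. We have $F(a)<0$, and $\dot F<\dot X$ because $\Ga(a')>m$. The number $(X-F)(a+\de/2)$ is positive, depends continuously on $a'$, and tends to zero as $a'\to a$. So it equals $\eta$ for a suitable $a'$, and \eqref{F} holds.

By $(S_2)$ there is likewise a lower solution $\al_b\le0$ on $I_b$, equal to $-\theta$ near $b+\de$. We write its profile on $[b-\de,b]$ as $G-X(b)$. Then $G(b)\le X(b)$, $\dot G>\dot X$ on $[b-\de,b)$, and $X(s')-G(s')=\eta$ for some $s'\in(b-\de,b)$.

\emph{Step 2: the middle pieces.} Follow $F$ on $[a,s]$, then $X-\eta$ on $[s,s']$, then $G$ on $[s',b]$. The slope increases strictly at both corners, and the resulting function is less than $X$ on $(a,b)$.

The zeros of $\Ga-m$ in $[s,s']$ are interior, simple and finite in number. If there are $l\ge2$ of them, we split $[s,s']$ into $l$ intervals with one zero inside each. On the $i$-th interval we replace the slope $\dot X$ by $\sinh(2\Ga-2m_i)$, where $m_1>\dots>m_l$ are very close to $m$, and we keep the function continuous. Each new corner has a strictly increasing slope. The crossing with $G$ persists near $s'$, and each interval contains exactly one zero of $\Ga-m_i$, which is simple.

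In all cases we obtain a continuous function $X_-<X$ on $(a,b)$, made of finitely many pieces which cross transversally with increasing slope. By Lemma \ref{arch}, each middle piece is the profile of a family of solutions on a slightly larger interval.

\emph{Step 3: gluing.} Take $\al_a$, these solutions, and $\al_b+2\pi n$. After division by $2r$ they are, by \eqref{window}, within $\ep+o(1)$ in $C^1$ of the corresponding pieces of $X_-$. For small $\ep$ and large $r$ they cross in the same way, and the gluing rule gives a lower solution $\al$. The function $\al/(2r)$ is uniformly as close to $X_-$ on $[a,b]$ as we wish. For a fixed $\de_1>0$ we also have $\al=\al_a\le0$ on $[a-\de,a+\de_1]$ and $\al=\al_b+2\pi n\le2\pi n$ on $[b-\de_1,b+\de]$.

By $(S_1)$ there is an upper solution $\beta$ with $\beta/(2r)$ close to a function $X_+>X$ on $(a,b)$. Decreasing $\de_1$ if necessary, we have $\beta\ge0$ and $\beta\ge2\pi n$ on the same two end intervals, respectively. So $\al\le\beta$ there. On $[a+\de_1,b-\de_1]$ the difference $X_+-X_-$ has a positive minimum, and so $\al<\beta$ for small $\ep$ and large $r$.
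\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $g$ be any continuous $1$-periodic function of zero mean, and let $\ga=\mu+g$.
\begin{itemize}
\item[i)] As $r\to\infty$, $\mu_+(r)\to\Lambda(g)$ and $\mu_-(r)\to-\Lambda(-g)$.
\item[ii)] Suppose that $-\Lambda(-g)<\mu<\Lambda(g)$ and that $\ga$ changes sign. There are $\kappa>0$, $r_0>1$ and $t_*\in\R$ such that for each $r\ge r_0$ there is a finite set $\mathcal N$ of at least $\kappa r$ consecutive integers with the following property. For every integer sequence $(N_j)_{j\in\Z}$ with $N_{j+1}-N_j\in\mathcal N$, there is a bounded solution on the level $r$ with
\begin{equation}\label{itin}
|\psi(t_*+j)-2\pi N_j|\le\theta<\pi\qquad\text{for all }j\in\Z .
\end{equation}
If the increments are $q$-periodic, the solution can be chosen of type $(N_q-N_0,q)$. The period map has a compact invariant set which factors onto the full shift on $\mathcal N^{\Z}$, and its topological entropy there is at least $\log(\kappa r)$.
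\item[iii)] If $\ga\not\equiv0$ does not change sign, then on every level $r>0$ each bounded solution stays in one interval $[2\pi k,2\pi k+2\pi]$. In particular, there are no rotation modes.
\end{itemize}
\end{theorem}

\begin{proof}
By $(S_1)$ it suffices to consider $\mu\ge0$.

ii) Take the flights of Lemma \ref{flights}. Choose $\de$ so small that their closed $\de$-neighbourhoods are disjoint modulo $1$, and choose $t_*$ outside these neighbourhoods. For each flight, \eqref{window} is satisfied by at least $2\ep r/\pi-1$ consecutive integers. Let $\mathcal N$ be the set of sums of such integers, one for each flight in $(t_*,t_*+1)$.

Given $(N_j)$, we split each increment accordingly, doing so periodically if the increments are periodic. On the flights we use the pairs of Lemma \ref{trans}, translated by integers in $t$ and by multiples of $2\pi$ in $\psi$. Between the flights $|\ga|<1$, and we use the constant pairs. This gives a lower and an upper solution $\al\le\beta$ on $\R$, equal to $2\pi N_j\mp\theta$ at $t_*+j$. Only finitely many different blocks occur, so Lemma \ref{lu} applies and gives the required solutions.

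Let $\Sigma$ be the set of values $(\psi\bmod2\pi,\dot\psi)$ at time $t_*$ of all solutions satisfying \eqref{itin} for some admissible sequence. It is closed and invariant. It is bounded by the mean value theorem and Gronwall's inequality. Since $\theta<\pi$, the sequence of increments depends continuously on the point of $\Sigma$. This map is onto $\mathcal N^\Z$ and intertwines the period map with the shift, which gives the entropy bound.

i) Lemma \ref{nec} and Theorem \ref{thr} give $\limsup\mu_+(r)\le\Lambda(g)$. Now let $0<\mu<\Lambda(g)$. If $\ga$ changes sign, then ii) gives $\mu\le\mu_+(r)$ for large $r$. Otherwise $\ga\ge0$, no arc has a negative integral, and $(C)$ forces $\ga<1$. Lemma \ref{lu} with $\al=-\theta$ and $\beta=\theta$ then gives $\mu\le\mu_+(r)$ for all $r>1$.

iii) Let $\ga\ge0$, and let a bounded solution satisfy $\psi(t_0)=2\pi k$, so that $\rho(\psi(t_0))=\max\rho$. Suppose $\dot\psi(t_0)>0$. While $\dot\psi>0$, the function $z$ does not decrease, and hence $\dot\psi^2=4(z^2-\rho^2)\ge\dot\psi(t_0)^2$. So $\dot z\ge\ga\,\dot\psi(t_0)$ for all $t\ge t_0$, and $z\to\infty$, a contradiction. By $(S_2)$, $\dot\psi(t_0)<0$ is impossible as well.

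Thus $x=\psi-2\pi k$ has zero Cauchy data at $t_0$. It solves $\ddot x-h(t)x=4\ga z\ge0$, where $h=4r(\sin x)/x$ is continuous. Variation of constants gives $x\ge0$ near $t_0$. So the open set $\{\psi<2\pi k\}$ has no boundary point, and it is either empty or all of $\R$.
\end{proof}

\begin{remark}
The level $r_0$ depends on $\ga$ and is not estimated here. So Theorem \ref{main} does not replace the Melnikov results of \cite{B} on a prescribed low level. We also leave open the borderline values $\mu=\pm\Lambda(\pm g)$, and chaos inside a single well when $\ga$ has one sign.
\end{remark}

\section{Applications to the dimer with harmonic gain-loss}\label{appl}

Let $\ga(t)=\mu+A\cos2\pi t$ with $A>0$. A time shift shows that $\Lambda(g)=\Lambda(-g)$, and we denote this number by $\Lambda_A$. Let $\mu\ge0$. If $\mu+A<1$, then $(C)$ holds with no arcs. If $\mu+A\ge1$ and $\mu\ge A$, it fails, because $\ga\ge0$.

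In the remaining case, $\{\ga\ge1\}$ is a single closed arc $[-t_1,t_1]$. Condition $(C)$ then says that $\int_J\ga>\mu$ for some closed interval $J\subset(t_1,1-t_1)$. On $(t_1,1-t_1)$ the signs of $\ga$ are $+,-,+$. The two positive parts have the same integral $\ell$, and the total integral is at most $\mu$. So $(C)$ is equivalent to $\ell>\mu$. Computing $\ell$ by the substitution $s=\ga(t)$, we obtain the following.

\begin{theorem}\label{harm}
A number $\mu\ge0$ satisfies $\mu<\Lambda_A$ if and only if either $\mu+A<1$, or
\begin{equation}\label{crit}
\mu+A\ge1,\qquad \mu<A,\qquad 2\pi\mu<\int_0^1\frac{s\,ds}{\sqrt{A^2-(s-\mu)^2}} .
\end{equation}
In particular, $\Lambda_A=1-A$ for $A\le1/2$, and $\Lambda_A=(4\pi A)^{-1}\big(1+O(A^{-2})\big)$ as $A\to\infty$. If $|\mu|<\min\{A,\Lambda_A\}$, all sufficiently high levels carry the rotation modes and the chaos of Theorem \ref{main}. If $|\mu|>\Lambda_A$, all solutions on sufficiently high levels satisfy \eqref{exp}.
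\end{theorem}

As an example, take $\mu=10^{-2}$, the mean used in the simulations of \cite{B}. The integral in \eqref{crit} exceeds $1/(2A)$, and for $A>1$ it is at most $1/(2\sqrt{A^2-1})$. This gives three regimes:
\begin{itemize}
\item for $A\le0.01$ there are no rotation modes on any level;
\item for $0.01<A\le7.9$ every sufficiently high level carries rotation modes and chaos;
\item for $A\ge8.1$ the power of every solution on a sufficiently high level grows like $e^{0.02t}$.
\end{itemize}
More generally, Remark \ref{range} shows that every nonzero modulation lowers the high-power threshold below its unmodulated value $1$. This contrasts with the enlargement of the PT-unbroken region found for rapid modulation in \cite{Horne}.

\end{document}
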